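\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tod}{\overset{d}{\to}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{The null distribution of principal components\\ under the coalescent with recombination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard test for population structure compares the largest eigenvalue of a genotype covariance matrix with the Tracy--Widom distribution, and allows for linkage by means of an effective number of markers. Its validity for linked markers has not been established in a genealogical model. In this paper we decide the question for the centred, unscaled genotypes of $n$ chromosomes drawn from the neutral coalescent with recombination, as $n$ and the scaled chromosome length $R$ tend to infinity. If $n/\log R\to0$ the largest eigenvalue has Tracy--Widom fluctuations, and the effective number of markers is $2R/\log R$. If $n/\log R\to\alpha$ these fluctuations survive only with probability $e^{-\alpha/2}$. If $\log R\ll n\ll\sqrt R$ the largest eigenvalues form a Poisson process with a Fr\'echet maximum, and each leading component is concentrated on a single pair of individuals. As a consequence the test rejects a true null hypothesis with probability tending to one whenever $\log R\ll n\ll R/\log R$. The proofs rest on an approximation of the pairwise differences by a Gaussian matrix plus a compound Poisson matrix, and on a cancellation argument for the ancestral process.
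\end{abstract}

\section{Introduction}
Principal component analysis is a routine first step in the study of genetic data. Its leading components are read as evidence of population structure \citep{MPC78} and are used as covariates in association studies \citep{Price06}, so it is important to know how large an eigenvalue can be when there is no structure at all. The usual answer is due to \citet{PPR06}, who compared the largest eigenvalue with the Tracy--Widom distribution, its limit for data with independent Gaussian entries \citep{J01}. Markers on a chromosome are of course dependent. To allow for this, \citet{PPR06} replaced the number of markers by a smaller \emph{effective} number, estimated from the eigenvalues. This correction is heuristic, and on dense data the resulting test has been found to report too many significant components \citep{ZMW18,XLY23}. What the null distribution should be for linked markers has remained an open question.

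One line of work treats linkage as a fixed covariance matrix between markers. If the data are a linear image of independent variables, then the Tracy--Widom law persists under regularity conditions \citep{EK07,LS16}, and models of this kind underlie the procedures of \citet{D17}, \citet{ZMW18} and \citet{XLY23}. They do not describe the shared ancestry which produces the correlations. A second line starts from a model of the population. \citet{M09} expressed the expected covariance matrix in terms of coalescence times, and \citet{L26} extended this to the relatedness matrix of an ancestral recombination graph. For independent markers, \citet{BBS13} proved the separation of the eigenvalues due to discrete subpopulations, and very recently \citet{FR26} obtained the bulk and the outliers of the spectrum in a spatial Wright--Fisher model, leaving Tracy--Widom fluctuations open. We know of no limit law for the largest eigenvalue in a model with both genetic drift and linkage.

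Our aim is to find this law in the standard such model, the neutral coalescent with recombination and infinitely many sites. We take $n$ chromosomes of scaled length $R$, centre their genotypes without rescaling them, and let $n$ and $R$ tend to infinity. The outcome is decided by the ratio $n/\log R$. If this ratio tends to $\alpha\in[0,\infty]$, and $n\ll R/\log R$, then the test of \citet{PPR06} at nominal level $a$ satisfies
\begin{equation}\label{eq:size}
\Prob(\text{the test rejects})\to 1-(1-a)e^{-\alpha/2}.
\end{equation}
Thus the test has the correct size precisely when $n=o(\log R)$. We also identify what replaces the Tracy--Widom law: a deformed Fr\'echet law when $0<\alpha<\infty$, and a Poisson process of eigenvalues with localized eigenvectors when $\log R\ll n\ll\sqrt R$.

The cause is the length of the segments that pairs of individuals inherit from recent common ancestors. These lengths have a power-law tail \citep{P12,C13,C14}, and we show that they make the covariance matrix behave like a Wigner matrix with heavy-tailed entries. For independent entries with a fixed distribution, the passage from Tracy--Widom to Fr\'echet behaviour is well understood \citep{S04,BBP07,ABP09,LY14,Di23,H24}. Here the entries are dependent and their law changes with $n$, so those theorems do not apply. Our approach is to reveal the genealogy backwards in time, which turns the matrix into a martingale. Its early jumps are few and large and can be compared with a Poisson process, while its later jumps are many and small and add up to a Gaussian matrix. This comparison is enough when $n$ is at most a power of $\log R$. For larger $n$ we combine it with a bound on products of entries, obtained by pairing off genealogies whose contributions cancel.

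Section~\ref{sec:notation} defines the model and the test and records the facts that we quote. The approximating matrix is constructed in Section~\ref{sec:approx}. Small and large samples are treated in Sections~\ref{sec:small} and~\ref{sec:large}, equation \eqref{eq:size} is proved in Section~\ref{sec:test}, and Section~\ref{sec:discussion} discusses the scope of the results.

\section{Notation and previous results}\label{sec:notation}
The letters $p$ and $q$ denote unordered pairs of distinct individuals, and $\delta_{pq}=\ind\{p=q\}$. We identify a symmetric matrix $A$ having zero diagonal with the vector $(A_p)$ of its entries, put $|A|_1=\sum_p|A_p|$, and write $E_p$ for the matrix with entry $1$ at $p$ and $0$ at all other pairs. The operator and Frobenius norms are $\|A\|$ and $\|A\|_F$, and a prime on a vector or matrix denotes its transpose. Let $e_i$ be the $i$th unit vector, $\one$ the vector of ones, $P=I-\one\one'/n$, and
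\[
\Lambda(A)=\max\{u'Au: u'\one=0,\ |u|=1\}.
\]
The function $\Lambda$ is convex. We shall often use the fact that
\begin{equation}\label{eq:rows}
PAP=-2P\diag(x)P\quad\text{if $A_{ij}=x_i+x_j$ for $i\ne j$ and $A_{ii}=0$.}
\end{equation}
All limits are taken as $R\to\infty$, with $n=n(R)\to\infty$. Constants $C$ do not depend on $n$ or $R$, and $a\ll b$ means that $a/b\to0$.

We use the coalescent with recombination \citep{H83,GM97} in the following form. A \emph{point} $(i,x)$ stands for locus $x\in[0,R]$ of individual $i\in\{1,\dots,n\}$. At each time $t\ge0$ in the past the points are partitioned into \emph{lineages}, which at $t=0$ are the sets $\{i\}\times[0,R]$. Each pair of lineages coalesces at rate $1$. On each lineage a crossover falls in $\mathrm{d}z$ at rate $\mathrm{d}z$, and separates the points to the left of $z$ from those to the right. On each lineage a mutation falls in $\mathrm{d}x$ at rate $(\theta/2)\dd x$, and is inherited by those $i$ whose point $(i,x)$ lies on the lineage. The parameter $\theta>0$ is fixed, and $R$ is half the usual recombination parameter $\rho$. The restriction of the partition to any set of points is Markov and obeys the same rules. In particular, the model can be defined for an infinite exchangeable sequence of individuals.

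Let $X$ be the matrix of zeros and ones whose columns are the segregating mutations, and let $D_{ij}$ be the number of columns in which rows $i$ and $j$ differ. Our object of study is the covariance matrix of the centred genotypes,
\[
G=\frac{2}{\theta R}\,PXX'P .
\]
Write $\lambda_1\ge\dots\ge\lambda_{n-1}$ for its eigenvalues on $\one^\perp$, and put $Y_{ij}=R-D_{ij}/\theta$ for $i\ne j$ and $Y_{ii}=0$. Since $PDP=-2PXX'P$, we have
\begin{equation}\label{eq:GY}
G=P+R^{-1}PYP,\qquad \lambda_1=1+\Lambda(Y)/R .
\end{equation}

Let $\bar\lambda$ and $\hat s^2$ be the mean and variance of the list $\lambda_1,\dots,\lambda_{n-1}$. The effective number of markers and the test statistic of \citet{PPR06} are
\begin{equation}\label{eq:T}
\hat m=\frac{(n+1)\bar\lambda^2}{\hat s^2},\qquad
T=\frac{\hat m\lambda_1/\bar\lambda-(\sqrt{\hat m-1}+\sqrt n)^2}{(\sqrt{\hat m-1}+\sqrt n)\big[(\hat m-1)^{-1/2}+n^{-1/2}\big]^{1/3}} .
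\end{equation}
The test rejects at level $a$ if $F_1(T)>1-a$, where $F_1$ is the Tracy--Widom distribution function for real matrices.

\begin{remark}\label{rem:scaling}
\citet{PPR06} also divide each column of $PX$ by a function of its allele frequency. We follow \citet{M09} in omitting this step, and all of our results concern the unscaled matrix $G$.
\end{remark}

Finally, let $H$ be an $n\times n$ matrix from the Gaussian orthogonal ensemble (GOE), with variance $1/n$ off the diagonal and $2/n$ on it. The restriction of $PHP$ to $\one^\perp$ is a GOE matrix of dimension $n-1$. Denote its eigenvalues by $\mu_1\ge\dots\ge\mu_{n-1}$ and its eigenvectors by $v_1,\dots,v_{n-1}$, and let $\gamma_k$ be the upper $k/n$ quantile of the semicircle law on $[-2,2]$.

\begin{theorem}[\citealp{TW96,EYY12}]\label{thm:goe}
The law of $n^{2/3}(\mu_1-2)$ converges to $F_1$. For each $\delta>0$, $\max_k|\mu_k-\gamma_k|\le n^{-2/3+\delta}$ with probability tending to one.
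\end{theorem}

The eigenvectors form a uniformly distributed orthonormal basis of $\one^\perp$, independent of the eigenvalues. The standard moments of such a basis give
\begin{equation}\label{eq:haar}
\E[v_k(i)^2v_l(i)^2]=\frac{P_{ii}^2(1+2\delta_{kl})}{n^2-1},
\end{equation}
and, if $Q=\sum_kx_kv_kv_k'$ with constants $x_k\ge0$,
\begin{equation}\label{eq:haarQ}
\E Q_{ij}=\frac{P_{ij}\tr Q}{n-1},\qquad \Var Q_{ij}\le\frac{C\tr Q^2}{n^2},\qquad \E Q_{ii}^4\le C\Big(\frac{\tr Q}{n}\Big)^4 .
\end{equation}

\section{An approximating matrix}\label{sec:approx}
We begin informally. If two individuals coalesce at some locus at a small time $t$, they typically do so along a segment of length about $1/t$. Each such event adds its length to one entry of $Y$. A given pair has experienced about $Rt^2$ of them by time $t$, so the events are rare for $t\ll R^{-1/2}$ and numerous for $t\gg R^{-1/2}$. We should therefore expect a Poisson description of the recent past and a Gaussian description of the rest. In this section we prove both, with errors that are explicit in $n$.

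\subsection{The martingale of pairwise differences}
Let $V_p(t)$ be the measure of the set of loci at which the pair $p$ has coalesced by time $t$, and let $D_p(t)$ count the mutations younger than $t$ that distinguish its members. A pair which has not yet coalesced at a locus does so at rate $1$. Hence the conditional expectation of $Y$ given the history up to time $t$ is the martingale
\[
Y_p(t)=V_p(t)-D_p(t)/\theta,\qquad Y(0)=0 .
\]
It moves only by jumps. Let $J_t(\mathrm{d}\Delta)$ be their intensity at time $t$, which satisfies $\int\Delta\,J_t(\mathrm{d}\Delta)=0$. For a smooth function $f_t$, Dynkin's formula therefore reads
\begin{equation}\label{eq:dynkin}
\frac{\mathrm{d}}{\mathrm{d}t}\E f_t(y)=\E\Big[\partial_tf_t(y)+\int\psi(\Delta)J_t(\mathrm{d}\Delta)\Big],\quad
\psi(\Delta)=f_t(y+\Delta)-f_t(y)-\nabla f_t(y)\cdot\Delta ,
\end{equation}
where $y$ is $Y(t)$, or $Y(t)-Y(t_0)$ for a fixed $t_0<t$.

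Let $\chi_{pq}(t;x,y)$ indicate that at time $t$ the two points of $p$ at locus $x$ lie on distinct lineages, and that the two points of $q$ at locus $y$ lie on the same two lineages, one on each. Let $2\theta\,\omega_{pq}(t;x)$ be the number of lineages that carry exactly one point of $p$ and exactly one point of $q$ at locus $x$. The rate of covariation of $Y(t)$ is then
\[
a_{pq}(t):=\int\Delta_p\Delta_q\,J_t(\mathrm{d}\Delta)=\int_0^R\!\!\int_0^R\chi_{pq}(t;x,y)\dd x\dd y+\int_0^R\omega_{pq}(t;x)\dd x .
\]
Note that $\omega_{pq}\le1/\theta$, and that it vanishes once $p$ has coalesced at $x$.

\begin{lemma}\label{lem:two}
Let $d=|x-y|>0$ and $b=\min(t,1/d)$. Then
\[
0\le\E\chi_{pq}(t;x,y)-\delta_{pq}e^{-t-2dt}\le e^{-t}(4be^{-dt}+4b^2).
\]
The integral of the right-hand side over $d>0$ is at most $(4+8t)e^{-t}$.
\end{lemma}
\begin{proof}
Follow the four points until the two at $x$ or the two at $y$ coalesce. The number of lineages carrying a point at both loci is a Markov chain on $\{0,1,2\}$ \citep{SC97}, started from $|p\cap q|$. It moves from $k$ to $k-1$ at rate $kd$, from $0$ to $1$ at rate $4$, and from $1$ to $2$ at rate $1$. It is killed at rate $1$ in state $2$ and at rate $2$ otherwise. We want the probability that it is alive and in state $2$ at time $t$. The lower bound is the probability that it starts there and never moves.

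For the upper bound, take out a factor $e^{-t}$ and ignore the killing. The chain is then dominated by the number of two independent switches that are on, where each turns on at rate $2$ and off at rate $d$. A switch is on at time $t$ with probability at most $2b$ if it starts off, and at most $e^{-dt}+2b$ if it starts on. Multiplying these bounds gives the inequality, and the integral is elementary.
\end{proof}

It follows that
\begin{equation}\label{eq:meana}
\E a_{pq}(t)=\delta_{pq}e^{-t}\Big(\frac Rt-\frac{1-e^{-2Rt}}{2t^2}\Big)+O\big(R(1+t)e^{-t}\big),
\end{equation}
and so, on integrating over $t$,
\begin{equation}\label{eq:cov}
\Var Y_p=R\log R+O(R),\qquad \Cov(Y_p,Y_q)=O(R)\quad(p\ne q).
\end{equation}

\begin{lemma}\label{lem:moments}
For $1/R\le s\le1$,
\begin{align}
\int_s^\infty\E\int|\Delta_p|^3J_t(\mathrm{d}\Delta)\dd t&\le CR(s^{-1}+\log R),\label{eq:third}\\
\E\big(Y_p-Y_p(s)\big)^4&\le C(R^2\log^2R+Rs^{-2}).\label{eq:fourth}
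\end{align}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:two}, $\E\chi_{pp}\le e^{-t}(e^{-dt}+2b)^2$. If $k$ loci all take part in one coalescence of $p$, then so do the outermost two. Thus, for $k=3,4$,
\[
\E\int|\Delta_p|^kJ_t(\mathrm{d}\Delta)\le CRe^{-t}\Big[1+\int_0^Rd^{k-2}(e^{-2dt}+b^2)\dd d\Big],
\]
where the first term accounts for mutations. The bracket is $O(1+t^{-2}+\log^+Rt)$ for $k=3$, which gives \eqref{eq:third}. For $k=4$ it is $O(t^{-3}+R)$, so the fourth powers of the jumps after time $s$ have expected sum $O(Rs^{-2}+R^2)$. By Minkowski's inequality,
\[
\big(\E a_{pp}(t)^2\big)^{1/2}\le CRe^{-t/2}\Big[1+\int_0^R(e^{-dt}+2b)\dd d\Big]\le CRe^{-t/2}(1+t^{-1}+\log^+Rt),
\]
so $\int_s^\infty a_{pp}(t)\dd t$ has second moment $O(R^2\log^2R)$. The Burkholder--Rosenthal inequality bounds the left-hand side of \eqref{eq:fourth} by a constant times the sum of these two quantities.
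\end{proof}

\subsection{The recent past}
\begin{definition}\label{def:B}
Let $0<t_0<t_1\le1$. Give each pair $p$ an independent Poisson process of \emph{jumps} $\ell>0$ at times $t\in[t_0,t_1]$, with intensity
\[
\nu_t(\mathrm{d}\ell)\dd t=4Rt^2e^{-2t\ell}\dd\ell\dd t .
\]
The \emph{segment matrix} $B$ has entry $B_p$ equal to the sum of these jumps minus its mean.
\end{definition}

The mean subtracted is $R(t_1-t_0)$. The measure $\nu=\int_{t_0}^{t_1}\nu_t\dd t$ satisfies
\begin{equation}\label{eq:nu}
\nu(\mathrm{d}\ell)\le\frac{R}{\ell^3}\dd\ell,\qquad
\nu(x,\infty)=\frac{R}{2x^2}\int_{2xt_0}^{2xt_1}ue^{-u}\dd u,\qquad
\int\ell^2\nu(\mathrm{d}\ell)=R\log\frac{t_1}{t_0}.
\end{equation}

\begin{proposition}\label{prop:early}
If $f$ is bounded and smooth, and $|\partial_p\partial_qf|\le M$ for all $p$ and $q$, then
\[
\big|\E f(Y(t_1)-Y(t_0))-\E f(B)\big|\le CM\big(n^2\sqrt{R/t_0}+n^4Rt_1\big).
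\]
\end{proposition}
\begin{proof}
For $p=\{i,j\}$, call a crossover at $z$ a \emph{cut} of $p$ if it falls on a lineage carrying $(i,z)$ or $(j,z)$. At loci where these two points have coalesced, add independent artificial cuts at rate $\mathrm{d}z$. Cuts then occur at the deterministic rate $2\dd z$, so those made by time $t$ form a Poisson process of rate $2t$ on $[0,R]$. They divide $[0,R]$ into \emph{cells}. If $I$ is a cell, then $\{i\}\times I$ lies on a single lineage, and so does $\{j\}\times I$. We call $I$ \emph{open} if these two lineages differ, and \emph{closed} otherwise. Two loci at distance $d$ share a cell with probability $e^{-2dt}$, and they share an open cell with probability $e^{-t-2dt}$.

Let $f_t(y)$ be the expectation of $f$ at $y$ plus the part of $B$ due to times after $t$. It satisfies the same bounds as $f$. By \eqref{eq:dynkin}, the difference to be estimated is
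\[
\int_{t_0}^{t_1}\E\Big[\int\psi(\Delta)J_t(\mathrm{d}\Delta)-\sum_p\int\psi(\ell E_p)\nu_t(\mathrm{d}\ell)\Big]\dd t .
\]
We transform the first term in the bracket into the second in four steps, using
\[
|\psi(\Delta)|\le M|\Delta|_1^2,\qquad |\psi(\Delta+\tilde\Delta)-\psi(\Delta)-\psi(\tilde\Delta)|\le M|\Delta|_1|\tilde\Delta|_1 .
\]

\emph{(i)} Discarding the mutations costs at most $M\sum_{p,q}\int\omega_{pq}\dd x\le CMn^4R$.

\emph{(ii)} The jump at a coalescence is $\sum|I|E_p$, summed over all pairs $p$ and all open cells $I$ of $p$ carried by the two merging lineages. Replacing $\psi$ of this sum by $\sum\psi(|I|E_p)$, for every pair of lineages, costs at most
\[
M\sum_{p,q}\iint\big[\chi_{pq}(t;x,y)-\delta_{pq}\ind\{x,y\text{ share an open cell of }p\}\big]\dd x\dd y .
\]
By Lemma~\ref{lem:two} this has mean at most $CMn^4R$. We are left with one term $\psi(|I|E_p)$ for each open cell.

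\emph{(iii)} Adding the same terms for the closed cells has mean cost at most
\[
Mn^2\iint(1-e^{-t})e^{-2t|x-y|}\dd x\dd y\le Mn^2R .
\]

\emph{(iv)} Fix $p$ and put $h(\ell)=\psi(\ell E_p)$, so that $h(\ell)=\int_0^\infty h''(u)(\ell-u)_+\dd u$ with $|h''|\le M$. Since $\int(\ell-u)_+\nu_t(\mathrm{d}\ell)=Re^{-2tu}$, we have
\[
\Big|\sum_Ih(|I|)-\int h\dd\nu_t\Big|\le M\int_0^\infty|c(u)-Re^{-2tu}|\dd u,\qquad c(u):=\sum_I(|I|-u)_+ .
\]
Now $c(u)$ is the measure of the set of $x\in[0,R-u]$ for which $(x,x+u)$ contains no cut. It has mean $(R-u)_+e^{-2tu}$ and variance at most $2Rue^{-2tu}$, because disjoint intervals are cut independently. Hence $\E|c(u)-Re^{-2tu}|\le3\sqrt{Ru}\,e^{-tu}$, and the mean cost of this step is at most $CMn^2R^{1/2}t^{-3/2}$.

Integrating the four costs over $[t_0,t_1]$ completes the proof.
\end{proof}

\subsection{The distant past}
For a Gaussian approximation we need $a_{pq}(t)$ to be close to its mean. As \citet{JFS15} showed by a coupling argument, the dependence between distant loci comes from coalescences of two lineages which are both ancestral to both loci. We use their observation in the following form.

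\begin{lemma}\label{lem:decouple}
Let $S_1$ and $S_2$ be sets of at most four points, with every locus in $S_2$ at least $u$ to the right of every locus in $S_1$. If $\phi_k\in[0,1]$ is a function of the partition of $S_k$ at time $t$, then $|\Cov(\phi_1,\phi_2)|\le C(1+t)/u$.
\end{lemma}
\begin{proof}
The conditional expectation of $\phi_k$ given the history up to time $s\le t$ depends only on the partition of $S_k$ at time $s$. The covariance is the expected sum of the products of simultaneous jumps of these two martingales. Simultaneous jumps require a coalescence of two lineages that each meet both $S_1$ and $S_2$. If $N_s\le4$ is the number of such lineages, the covariance is therefore at most $\frac32\int_0^t\E N_s\dd s$ in absolute value. The process $N_s$ increases by one at rate at most $\binom82=28$, and decreases at rate at least $uN_s$. Thus $u\int_0^t\E N_s\dd s\le4+28t$.
\end{proof}

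\begin{lemma}\label{lem:conc}
$\displaystyle\int_{R^{-1/2}}^\infty\E|a_{pq}(t)-\E a_{pq}(t)|\dd t\le CR^{9/10}\log R$.
\end{lemma}
\begin{proof}
By \eqref{eq:meana}, the times $t>\log R$ contribute $O(\log R)$. For the other times let $l=R^{1/10}(1+1/t)$. By Lemma~\ref{lem:two}, the loci with $|x-y|>l$ contribute to $a_{pq}(t)$ a nonnegative amount with mean at most $CR(t^{-1}e^{-2lt}+l^{-1})\le CR^{9/10}$. What remains is $\int_0^RZ(x)\dd x$, where
\[
0\le Z(x):=\omega_{pq}(t;x)+\int_{|y-x|\le l}\chi_{pq}(t;x,y)\dd y\le Cl .
\]
For $|x-\tilde x|\ge4l$, Lemma~\ref{lem:decouple} gives $|\Cov(Z(x),Z(\tilde x))|\le Cl^2(1+t)/|x-\tilde x|$. Hence the integral of $Z$ has variance at most $CRl^2(l+\log^2R)\le CRl^3$. Its standard deviation is at most $CR^{13/20}(1+t^{-3/2})$, and the integral of this over $[R^{-1/2},\log R]$ is $O(R^{9/10})$.
\end{proof}

We can now assemble the two approximations. Let $W$ be the matrix $H$ with its diagonal set to zero.

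\begin{theorem}\label{thm:approx}
Suppose that $n\le\log^3R$. Let $L=\log^{30}R$, $t_0=R^{-1/2}/L$ and $t_1=R^{-1/2}L$, and let $B$ be the corresponding segment matrix. There is a coupling in which
\begin{equation}\label{eq:approx}
Y_{ij}=\kappa W_{ij}+B_{ij}+\eta_i+\eta_j+\zeta+\mathcal E_{ij}\quad(i\ne j),\qquad \|\mathcal E\|_F=o_{\Prob}(\sqrt R).
\end{equation}
Here $H,B,\eta_1,\dots,\eta_n,\zeta$ are independent, the $\eta_i$ and $\zeta$ are centred normal variables with variance $O(R)$, and $\kappa>0$ is a constant with
\begin{equation}\label{eq:kappa}
\kappa^2=\tfrac12nR\big[\log R+O(\log\log R)\big].
\end{equation}
\end{theorem}
\begin{proof}
Let $Z(t)$ be a centred Gaussian vector, independent of $B$, with covariances $\int_t^\infty\E a_{pq}(s)\dd s$. Take a function $f^0$ which is bounded by $1$ and is $1$-Lipschitz for the Euclidean norm. Fix $\varepsilon>0$ and put $f(y)=\E f^0(y/\sqrt R+\varepsilon N/n)$, where $N$ is a standard normal vector indexed by pairs. Then $|f(y)-f^0(y/\sqrt R)|\le\varepsilon$, and for $k\le3$ the partial derivatives of $f$ of order $k$ are $O((n/\sqrt R)^k)$, with a constant depending only on $\varepsilon$.

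Apply \eqref{eq:dynkin} on $[t_1,\infty)$ to $f_t(y)=\E f(y+Z(t))$, and expand $\psi$ to second order. The quadratic terms are controlled by Lemma~\ref{lem:conc}. The remainder is controlled by \eqref{eq:third}, since $|\Delta|_1^3\le n^4\sum_p|\Delta_p|^3$. We obtain
\[
|\E f(Y)-\E f_{t_1}(Y(t_1))|\le C\frac{n^6}{R}R^{9/10}\log R+C\frac{n^9}{R^{3/2}}R\Big(\frac{\sqrt R}{L}+\log R\Big)\to0 .
\]
Next, $\E|Y_p(t_0)|\le2Rt_0$, so replacing $Y(t_1)$ by $Y(t_1)-Y(t_0)$ costs at most $n^2/L\to0$. Finally, by Proposition~\ref{prop:early}, replacing $Y(t_1)-Y(t_0)$ by $B$ costs at most
\[
C\frac{n^2}{R}\big(n^2R^{3/4}L^{1/2}+n^4R^{1/2}L\big)\to0 .
\]
These bounds are uniform in $f^0$, and $\varepsilon$ is arbitrary. So the bounded Lipschitz distance between the laws of $Y/\sqrt R$ and $(B+Z(t_1))/\sqrt R$ tends to zero. The Prokhorov distance is bounded by a constant times its square root, in any dimension, and Strassen's theorem gives a coupling with the stated error \citep[Chapter 11]{Du02}.

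It remains to describe $Z(t_1)$. Its covariances have the form $\sigma_{|p\cap q|}$, where $\sigma_0,\sigma_1,\sigma_2$ do not depend on $n$. By \eqref{eq:meana}, $\sigma_0$ and $\sigma_1$ are $O(R)$, while $\sigma_2=R\log(1/t_1)+O(R)$. These numbers define a covariance matrix for every sample size. The limiting variances of the average of all entries, and of the difference of two row averages, show that $\sigma_0\ge0$ and $\sigma_1\ge\sigma_0$. We may therefore take $\Var\zeta=\sigma_0$, $\Var\eta_i=\sigma_1-\sigma_0$ and $\kappa^2=n(\sigma_2-2\sigma_1+\sigma_0)$.
\end{proof}

By \eqref{eq:rows}, centring removes most of $\eta$ and $\zeta$. Precisely,
\begin{equation}\label{eq:centred}
PYP=P(\kappa W+B)P+\mathcal E_0,\qquad \|\mathcal E_0\|=O_{\Prob}(\sqrt{R\log n}),\qquad\|\mathcal E_0\|_F=O_{\Prob}(\sqrt{nR}).
\end{equation}
We write $w=R\log(t_1/t_0)=O(R\log\log R)$ for the variance of an entry of this matrix $B$.

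\section{Small samples}\label{sec:small}
Throughout this section $n/\log R\to\alpha\in[0,\infty)$, and $B$ is as in Theorem~\ref{thm:approx}. The idea is that $B$ acts on the Gaussian part like a perturbation of finite rank, whose strength is its largest jump. A jump smaller than $\kappa$ is invisible at the edge of the spectrum, whereas a larger one creates an outlier.

Let $\vartheta_n$ be the largest jump in $B$ divided by $\kappa$, and let $\xi$ be a Fr\'echet variable with $\Prob(\xi\le x)=\exp(-x^{-2})$. By \eqref{eq:nu} and \eqref{eq:kappa}, the number of jumps exceeding $x\kappa$ is Poisson with mean $\binom n2\nu(x\kappa,\infty)\to\alpha/(2x^2)$. Hence
\begin{equation}\label{eq:theta}
\vartheta_n\tod\vartheta:=\xi\sqrt{\alpha/2},\qquad\Prob(\vartheta<1)=e^{-\alpha/2}.
\end{equation}

\subsection{The effect of the long segments}
Given a threshold $h>0$, write
\begin{equation}\label{eq:split}
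B=B^>+B^<-c(\one\one'-I),
\end{equation}
where $B^>$ is the sum of the jumps exceeding $h$, and $B^<$ is the centred sum of the others. By \eqref{eq:nu}, $0\le c\le R/h$. The first lemma does not use our assumption on $n/\log R$.

\begin{lemma}\label{lem:small}
For any fixed positive semidefinite matrix $Q$,
\[
\E\|Q^{1/2}B^<Q^{1/2}\|^4\le12w^2(\tr Q)^2\tr Q^2+4nRh^2\sum_iQ_{ii}^4 .
\]
\end{lemma}
\begin{proof}
The entries of $B^<$ are independent and centred. Their variance is at most $w$, and their fourth cumulant lies in $[0,Rh^2/2]$. Put $K_p=Q^{1/2}E_pQ^{1/2}$. Expanding the trace of the fourth power, and using $\tr K_pK_qK_pK_q\le\tr K_p^2K_q^2$, we obtain the upper bound
\[
3w^2\tr\Big(\sum_pK_p^2\Big)^2+\tfrac12Rh^2\sum_p\tr K_p^4 .
\]
Direct calculation gives $\sum_pE_pQE_p=(\tr Q)I+Q-2\diag(Q)$, which is at most $2(\tr Q)I$. So $\sum_pK_p^2\le2(\tr Q)Q$ in the semidefinite order. For $p=\{i,j\}$, the trace norm of $K_p$ is at most $Q_{ii}+Q_{jj}$, whence $\sum_p\tr K_p^4\le8n\sum_iQ_{ii}^4$.
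\end{proof}

For $z\ge2$ let $g(z)=(z-\sqrt{z^2-4})/2$, the Stieltjes transform of the semicircle law. The next proof uses the familiar resolvent criterion for outliers \citep[see][]{BN11}.

\begin{lemma}\label{lem:perturb}
Outside events whose probability tends to zero, the following hold.
\begin{enumerate}
\item[(a)] For fixed $z>2$, $\Lambda(H+B/\kappa)<z$ if and only if $g(z)\vartheta_n<1$.
\item[(b)] If $\vartheta_n<1$ then $\Lambda(H+B/\kappa)<\mu_1+n^{-3/4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (a) let $g=g(z)$. In case (b) let $z=\mu_1+n^{-3/4}$ and $g=g(2)=1$. We may assume that $z\ge\mu_1+n^{-3/4}$, and we put $Q=\sum_k(z-\mu_k)^{-1}v_kv_k'$. Then $\Lambda(H+B/\kappa)<z$ if and only if the largest eigenvalue of $Q^{1/2}BQ^{1/2}/\kappa$ is less than $1$. Since $\vartheta$ has no atom in $(0,\infty)$, it suffices to show that this eigenvalue is $g\vartheta_n+o_{\Prob}(1)$.

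First, $n^{-1}\tr Q\to g$ in probability. In case (a) this is immediate from Theorem~\ref{thm:goe}. In case (b) the terms with $k\le n^{1/10}$ sum to at most $n^{17/20}$. For the others $2-\gamma_k\ge n^{-3/5}/C$, so Theorem~\ref{thm:goe} gives $z-\mu_k=(1+o(1))(2-\gamma_k)$ uniformly, and $n^{-1}\sum_k(2-\gamma_k)^{-1}\to g(2)$. We may thus condition on eigenvalues for which $\tr Q\le2n$, and hence $\tr Q^2\le2n^{7/4}$. By \eqref{eq:haarQ}, $Q_{ij}\to g\delta_{ij}$ in probability for fixed $i$ and $j$, and $\E Q_{ii}^4\le C$.

Now use \eqref{eq:split} with $h=\varepsilon\kappa$. The number of jumps in $B^>$ is tight. They fall on uniformly chosen pairs, independently of $Q$, and these pairs are disjoint with probability tending to one. The submatrix of $Q$ on the individuals involved is $gI+o_{\Prob}(1)$. So the largest eigenvalue of $Q^{1/2}B^>Q^{1/2}/\kappa$ is $g\vartheta_n\ind\{\vartheta_n>\varepsilon\}+o_{\Prob}(1)$. Since $Q\one=0$, the last term of \eqref{eq:split} contributes a matrix of norm $c\|Q\|/\kappa\le Rn^{3/4}/(\varepsilon\kappa^2)\to0$. Finally, by Lemma~\ref{lem:small},
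\[
\kappa^{-4}\,\E\|Q^{1/2}B^<Q^{1/2}\|^4\le Cn^{7/4}\Big(\frac{\log\log R}{\log R}\Big)^2+C\varepsilon^2\frac{n}{\log R}\le o(1)+C\varepsilon^2 .
\]
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\subsection{The largest eigenvalue}
Our Gaussian matrix is $W$ rather than $H$. The difference $H_0=H-W$ has norm $O_{\Prob}(\sqrt{\log n/n})$, which is negligible to first order but is larger than the Tracy--Widom scale. We deal with it by convexity.

\begin{lemma}\label{lem:diag}
We have $\Lambda(W+B/\kappa)\ge\mu_1-o_{\Prob}(n^{-2/3})$. On the event $\{\vartheta_n<1\}$ we also have $\Lambda(W+B/\kappa)\le\mu_1+o_{\Prob}(n^{-2/3})$.
\end{lemma}
\begin{proof}
The matrix $\tilde H=W-H_0$ is also a GOE matrix independent of $B$. Let $\tilde\mu_1=\Lambda(\tilde H)$. The derivative of $\mu_1$ with respect to $H_{ii}$ is $v_1(i)^2$, so the Gaussian Poincar\'e inequality and \eqref{eq:haar} give
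\[
\E\Var(\mu_1\mid W)\le\frac2n\sum_i\E v_1(i)^4\le\frac{C}{n^2}.
\]
As $\mu_1$ and $\tilde\mu_1$ have the same conditional law given $W$, it follows that $\E|\mu_1-\tilde\mu_1|\le C/n$. Since $W$ is the average of $H$ and $\tilde H$, the upper bound follows from the convexity of $\Lambda$ and from Lemma~\ref{lem:perturb}(b), applied to both matrices.

For the lower bound, use the test vector $v_1$:
\[
\Lambda(W+B/\kappa)\ge\mu_1-v_1'H_0v_1+v_1'Bv_1/\kappa .
\]
The last term has second moment at most $2w/\kappa^2=o(n^{-4/3})$. The same test vector gives $\tilde\mu_1\ge\mu_1-2v_1'H_0v_1$, so the negative part of $v_1'H_0v_1$ has mean $O(1/n)$. Moreover $H-PHP$ is centred and independent of $PHP$. Hence, by \eqref{eq:haar},
\[
\E\,v_1'H_0v_1=\sum_{i,k}\E[\mu_kv_k(i)^2v_1(i)^2]=\frac{nP_{11}^2}{n^2-1}\,\E\Big[2\mu_1+\sum_k\mu_k\Big]=O(1/n).
\]
Therefore $\E|v_1'H_0v_1|=O(1/n)$.
\end{proof}

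Let $\varphi(x)=2$ for $x\le1$, and $\varphi(x)=x+1/x$ for $x>1$.

\begin{theorem}\label{thm:small}
Suppose that $n/\log R\to\alpha\in[0,\infty)$, and let $m_R=2R/\log R$. Then for every real $x$,
\begin{equation}\label{eq:TW}
\Prob\Big(n^{2/3}\big[\sqrt{m_R/n}\,(\lambda_1-1)-2\big]\le x\Big)\to e^{-\alpha/2}F_1(x).
\end{equation}
Furthermore, $\sqrt{m_R/n}\,(\lambda_1-1)\tod\varphi\big(\xi\sqrt{\alpha/2}\big)$.
\end{theorem}
\begin{proof}
Since $n=O(\log R)$, equations \eqref{eq:kappa} and \eqref{eq:centred} give
\[
\kappa/R=\sqrt{n/m_R}\,\big(1+o(n^{-2/3})\big),\qquad\|\mathcal E_0\|/\kappa=o_{\Prob}(n^{-2/3}).
\]
By \eqref{eq:GY}, it is enough to prove both statements for $\Lambda(W+B/\kappa)$ in place of $\sqrt{m_R/n}\,(\lambda_1-1)$.

For $z>2$, the inequality $g(z)\vartheta<1$ is equivalent to $\varphi(\vartheta)<z$. The second statement therefore follows from Lemma~\ref{lem:perturb}(a), \eqref{eq:theta}, the fact that $\|H_0\|\to0$ in probability, and the lower bound in Lemma~\ref{lem:diag}.

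For the first statement, consider $\{\vartheta_n>1\}$. By Lemma~\ref{lem:perturb}(a), its contribution to \eqref{eq:TW} is asymptotically at most $\Prob(1<\vartheta<1/g(z))$ for every $z>2$, and so it vanishes. On $\{\vartheta_n<1\}$, Lemma~\ref{lem:diag} allows us to replace $\Lambda(W+B/\kappa)$ by $\mu_1$, which is independent of $\vartheta_n$. Now apply Theorem~\ref{thm:goe} and \eqref{eq:theta}.
\end{proof}

\begin{remark}
When $\alpha=0$, \eqref{eq:TW} is the law that one would write down for $m_R$ independent markers, whatever the mutation rate. The variance \eqref{eq:cov} of a single entry would suggest $R/\log R$ markers instead. The difference arises because half of that variance is due to segments longer than $t_0^{-1}$, which a small sample is unlikely to contain.
\end{remark}
\begin{remark}
A limit of the form $\varphi$ of a Fr\'echet variable was found by \citet{Di23} for Wigner matrices whose entries have tail index four. In Theorem~\ref{thm:small} the index is two. The jumps and the bulk are in balance at $n\asymp\log R$ because of the logarithm in \eqref{eq:kappa}.
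\end{remark}

\section{Large samples}\label{sec:large}
In this section $\log R\ll n\ll\sqrt R$, and we put
\[
\beta=n\sqrt R/2 .
\]
The longest segments now dominate the Gaussian part, and we expect the largest eigenvalues of $PYP$ to be the largest entries of $Y$. We first find the law of these entries and then show that the others can be ignored.

\subsection{The largest entries}
Let $Y_{(1)}\ge Y_{(2)}\ge\cdots$ be the ordered entries $Y_p$, and let $\Gamma_1<\Gamma_2<\cdots$ be the points of a Poisson process of unit rate on $(0,\infty)$.

\begin{proposition}\label{prop:entries}
For fixed $k$, $\beta^{-1}(Y_{(1)},\dots,Y_{(k)})\tod(\Gamma_1^{-1/2},\dots,\Gamma_k^{-1/2})$. Also, $\min_pY_p\ge-o_{\Prob}(\beta)$.
\end{proposition}
\begin{proof}
Fix $K>1$. In this proof we take $t_0=1/(K\beta)$ and $t_1=K/\beta$, and we put $U=Y(t_1)-Y(t_0)$.

Coalescences that change $Y(t)$ occur at a rate no greater than the total number of cells. The expected number of them before $t_0$ is thus at most $\binom n2(t_0+Rt_0^2)\le2K^{-2}+o(1)$. The expected number of mutations inherited by the sample from before $t_0$ is at most $n\theta Rt_0/2=o(\beta)$. For the times after $t_1$, \eqref{eq:fourth} gives
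\[
\beta^{-4}\sum_p\E(Y_p-Y_p(t_1))^4\le C\big(n^{-2}\log^2R+K^{-2}\big).
\]
Hence, for each $\delta>0$,
\begin{equation}\label{eq:K}
\lim_{K\to\infty}\limsup_{R\to\infty}\Prob\big(\max_p|Y_p-U_p|>\delta\beta\big)=0 .
\end{equation}

Let $h\ge0$ be smooth, vanish near $0$, and have bounded derivatives. Apply Proposition~\ref{prop:early} to $f(y)=\exp(-\sum_ph(y_p/\beta))$, for which $M=O(\beta^{-2})$. The error is
\[
O\big((Rt_0)^{-1/2}+n^2t_1\big)=O\big((n/\sqrt R)^{1/2}+n/\sqrt R\big)\to0 .
\]
So the point processes of the $U_p/\beta$ and of the $B_p/\beta$ have the same limit away from the origin. The total number of jumps in $B$ is Poisson with mean at most $2K^2$. With probability tending to one they fall on distinct pairs, and the mean subtracted from each entry is at most $Rt_1=o(\beta)$. By \eqref{eq:nu}, the limit is therefore a Poisson process on $(0,\infty)$ in which the expected number of points above $x$ is
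\[
x^{-2}\int_{2x/K}^{2xK}ue^{-u}\dd u .
\]
This tends to $x^{-2}$ as $K\to\infty$. Order statistics are $1$-Lipschitz for the maximum norm, so the result follows from \eqref{eq:K}.
\end{proof}

\subsection{A cancellation argument}
Theorem~\ref{thm:approx} does not reach $n>\log^3R$, and in that range we use moments instead. Embed the sample in an infinite exchangeable one. Let $\bar Y_i$ be the $L^4$ limit of the averages of $Y_{ij}$ over $j$, and let $\bar Y$ be that of the averages of $\bar Y_i$ over $i$. Define
\[
A_{ij}=Y_{ij}-\bar Y_i-\bar Y_j+\bar Y\quad(i\ne j),\qquad A_{ii}=0 .
\]
By \eqref{eq:cov}, $\E\bar Y^2\le\E\bar Y_i^2=\Cov(Y_{12},Y_{13})=O(R)$. Together with \eqref{eq:rows}, this shows that
\begin{equation}\label{eq:YA}
\max_p|Y_p-A_p|+\|P(Y-A)P\|=O_{\Prob}(\sqrt{nR})=o_{\Prob}(\beta).
\end{equation}

The \emph{rank} of a multigraph is its number of vertices minus its number of components. It is at most the number of edges, with equality only for a forest. Identifying two vertices lowers it by zero or one. Roughly, the next lemma says that each unit of rank has to be paid for by a coalescence that wins a race against recombination.

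\begin{lemma}\label{lem:rank}
If the multigraph with edges $p_1,\dots,p_4$ has rank $r\le3$, then
\[
|\E A_{p_1}A_{p_2}A_{p_3}A_{p_4}|\le CR^{4-r}\log^rR .
\]
\end{lemma}
\begin{proof}
\emph{(i) Reduction to sixteen points.} For each edge $p_k=\{i_k,j_k\}$ take two new individuals $i_k^*$ and $j_k^*$. By exchangeability and convergence in $L^4$, the expectation is unchanged if each $A_{p_k}$ is replaced by
\[
Y_{i_kj_k}-Y_{i_k^*j_k}-Y_{i_kj_k^*}+Y_{i_k^*j_k^*}=\frac2\theta\sum_s(X_{i_ks}-X_{i_k^*s})(X_{j_ks}-X_{j_k^*s}),
\]
where the sum runs over mutations. Given the genealogy, these form a Poisson process. By the moment formula for Poisson sums, the expectation is a linear combination, over the partitions $\pi$ of $\{1,2,3,4\}$, of integrals of $\E\Phi$. Each integral runs over loci $x_1,\dots,x_4\in[0,R]$ that are equal within the blocks of $\pi$, and
\[
\Phi=\prod_{S\in\pi}\int_0^\infty\sum_{\mathcal L}\prod_{k\in S}
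\big[\ind_{\mathcal L}(i_k,x_k)-\ind_{\mathcal L}(i_k^*,x_k)\big]\big[\ind_{\mathcal L}(j_k,x_k)-\ind_{\mathcal L}(j_k^*,x_k)\big]\dd t ,
\]
the sum being over the lineages $\mathcal L$ at time $t$.

Fix the loci, and regard the sixteen points appearing in $\Phi$ as distinctly labelled, even if some coincide. The two points in each square bracket are called \emph{twins}. The variable $\Phi$ depends only on the partitions of the labelled points at each separate locus. It changes sign if two twins are interchanged. Also $|\Phi|\le C(1+T_*)^4$, where $T_*$ is the time by which all eight pairs of twins have coalesced.

\emph{(ii) Cancellation.} Let $\tau$ be the first time at which some pair of twins is \emph{isolated}, meaning that neither shares a lineage with any of the other fourteen points. Points at the same locus never separate, so up to time $\tau$ neither of these twins has met a third point at its locus. Interchanging them therefore fixes the history of that locus up to $\tau$. It also fixes the partition at time $\tau$, and so preserves the conditional law of the future. Thus $\E[\Phi;\tau<\infty]=0$, and
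\[
|\E\Phi|\le C\,\E[(1+T_*)^4;\tau=\infty].
\]

\emph{(iii) The probability of avoiding isolation.} To a partition $\Pi$ of the sixteen points we attach a multigraph. Its vertices are the classes of the equivalence relation generated by $\Pi$ and by being twins. Its $k$th edge joins the class of $(i_k,x_k)$ to that of $(j_k,x_k)$. At time $0$ this is the multigraph of the lemma. A coalescence identifies at most two vertices, so it lowers the rank by at most one. A crossover is the reverse of such an operation, and does not lower the rank.

Let $d_1\le d_2\le d_3$ be the gaps between consecutive loci among $x_1,\dots,x_4$, arranged by size. Let $u_j$ be the maximum of $\E[(1+T_*)^4;\tau=\infty]$ over initial partitions of rank at least $j$. Twins coalesce at rate $1$, so $u_0\le C$. We claim that
\begin{equation}\label{eq:rec}
u_j\le C(1+d_j)^{-1}u_{j-1},\qquad j=1,2,3 .
\end{equation}
This is trivial if $d_j<1$. Otherwise call the gaps $d_j,\dots,d_3$ \emph{long}. They divide the four edges into $5-j$ groups, whose sizes $m_c$ satisfy $\sum_c(m_c-1)=j-1$. Consider a partition of rank at least $j$ in which no lineage spans a long gap. Its multigraph is a disjoint union over the groups, so some group has rank $m_c$ and is a forest. A leaf of this forest is an isolated pair of twins.

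Therefore, on $\{\tau=\infty\}$, the first coalescence must occur before crossovers have broken every lineage at every long gap. The time needed for these crossovers is dominated by a sum of boundedly many exponential variables of rate $d_j$, while coalescences occur at a bounded rate. If $\tau_1$ is the time of the first coalescence, it follows that
\[
\E[(1+\tau_1)^4;\ \text{the coalescence comes first}]\le C/d_j .
\]
Just after $\tau_1$ the rank is at least $j-1$. The strong Markov property and the inequality $1+s+t\le(1+s)(1+t)$ now give \eqref{eq:rec}.

\emph{(iv) Integration.} We have shown that $|\E\Phi|\le C\prod_{j\le r}(1+d_j)^{-1}$. If $\pi$ has $k$ blocks then $4-k$ of the gaps vanish, and the product involves $l=(r+k-4)_+$ of the others. Its integral over the $k$ free loci is at most $CR^{k-l}\log^lR\le CR^{4-r}\log^rR$.
\end{proof}

\subsection{Eigenvalues and eigenvectors}
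\begin{lemma}\label{lem:sparse}
For each $\delta>0$ there is a $k_0$ with the following property. For all large $R$, with probability at least $1-\delta$, there is a matrix $S$ supported on at most $k_0$ disjoint pairs such that
\[
\|P(Y-S)P\|\le\delta\beta,\qquad\max_p|Y_p-S_p|\le\delta\beta .
\]
\end{lemma}
\begin{proof}
We may treat the cases $n\le\log^3R$ and $n>\log^3R$ separately.

In the first case use Theorem~\ref{thm:approx}, and take $S=B^>$ in \eqref{eq:split} with $h=\varepsilon\beta$. The number of jumps in $S$ has mean at most $\varepsilon^{-2}$, and they fall on disjoint pairs with probability tending to one. Lemma~\ref{lem:small} with $Q=I$ gives
\[
\beta^{-4}\,\E\|B^<\|^4\le C(\log\log R)^2/n+C\varepsilon^2 .
\]
Since $n\gg\log R$, we have $\|\kappa W\|=o_{\Prob}(\beta)$. The same is true of $c$, $\max_i|\eta_i|$, $|\zeta|$ and $\|\mathcal E\|$. In view of \eqref{eq:rows}, it suffices to choose $\varepsilon$ small.

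In the second case put
\[
\Sigma_1=\sum_i\sum_{j\ne k}A_{ij}^2A_{ik}^2,\qquad\Sigma_2=\sum_{i\ne k}\big[(A^2)_{ik}\big]^2 .
\]
The terms that arise are doubled paths, of rank two, and cycles of length four, of rank three. By Lemma~\ref{lem:rank},
\[
\E(\Sigma_1+\Sigma_2)\le C(n^3R^2\log^2R+n^4R\log^3R)=o(\beta^4).
\]
Let $h=\delta\beta/2$, and let $S$ consist of the entries of $A$ that exceed $h$ in absolute value. Their number is tight, by Proposition~\ref{prop:entries} and \eqref{eq:YA}. They lie on disjoint pairs when $\Sigma_1<h^4$, which has probability tending to one.

Let $\mathcal I$ be the set of individuals in these pairs. If $i\in\mathcal I$ has partner $j$, then $\sum_{k\ne j}A_{ik}^2\le\Sigma_1/h^2$. So the rows and columns of $A-S$ indexed by $\mathcal I$ have Frobenius norm $o_{\Prob}(\beta)$. If $i\notin\mathcal I$, then $x=(A^2)_{ii}$ satisfies $x^2\le\Sigma_1+h^2x$, so that $x\le h^2+\Sigma_1^{1/2}$. For every unit vector $u$ vanishing on $\mathcal I$ we therefore have
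\[
|(A-S)u|^2=u'A^2u\le h^2+\Sigma_1^{1/2}+\Sigma_2^{1/2}.
\]
Thus $\|A-S\|\le h+o_{\Prob}(\beta)$, and \eqref{eq:YA} completes the proof.
\end{proof}

\begin{theorem}\label{thm:large}
Suppose that $\log R\ll n\ll\sqrt R$, and fix $k\ge1$. Then
\[
\frac{2\sqrt R}{n}(\lambda_1-1,\dots,\lambda_k-1)\tod(\Gamma_1^{-1/2},\dots,\Gamma_k^{-1/2}).
\]
In particular, $2\sqrt R(\lambda_1-1)/n\tod\xi$. Moreover, if $\{i,j\}$ is the pair with the $k$th smallest number of differences $D_{ij}$, then the unit eigenvector of $\lambda_k$ is $\pm(e_i+e_j)/\sqrt2+o_{\Prob}(1)$ in Euclidean norm.
\end{theorem}
\begin{proof}
Take $S$ from Lemma~\ref{lem:sparse}. It involves at most $2k_0$ individuals, so $\|PSP-S\|\le2\|S\|\sqrt{2k_0/n}=o_{\Prob}(\beta)$. Hence $\|PYP-S\|\le\delta\beta+o_{\Prob}(\beta)$. Each pair $p=\{i,j\}$ in the support of $S$ gives the eigenvalues $\pm S_p$, with eigenvectors $(e_i\pm e_j)/\sqrt2$, and all other eigenvalues of $S$ vanish. Every $S_p$ is within $\delta\beta$ of $Y_p$, and $\min_pY_p\ge-o_{\Prob}(\beta)$. Since $\delta$ is arbitrary, Weyl's inequality and \eqref{eq:GY} give $R(\lambda_l-1)=Y_{(l)}+o_{\Prob}(\beta)$ for each fixed $l$. The first claim follows from Proposition~\ref{prop:entries}. The limiting points are almost surely distinct and positive, so the second follows from the Davis--Kahan theorem.
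\end{proof}

\section{The size of the Tracy--Widom test}\label{sec:test}
The statistic \eqref{eq:T} is centred and scaled using the data, and one might hope that this would absorb the effects found above. It does not, because a few outliers have little influence on $\hat m$.

\begin{theorem}\label{thm:test}
Suppose that $n\ll R/\log R$ and $n/\log R\to\alpha\in[0,\infty]$. Then for every real $x$,
\[
\Prob(T\le x)\to e^{-\alpha/2}F_1(x).
\]
In particular, \eqref{eq:size} holds.
\end{theorem}
\begin{proof}
By \eqref{eq:GY},
\[
\bar\lambda-1=-\frac{\one'Y\one}{Rn(n-1)},\qquad\hat s^2=\frac{\|PYP\|_F^2}{(n-1)R^2}-(\bar\lambda-1)^2 .
\]
So \eqref{eq:cov} gives
\begin{equation}\label{eq:meansd}
\bar\lambda-1=O_{\Prob}\big(R^{-1/2}(1+n^{-1}\sqrt{\log R})\big),\qquad\hat s=O_{\Prob}\big(\sqrt{n/m_R}\big)=o_{\Prob}(1).
\end{equation}
Hence $n/\hat m\to0$ in probability, and expanding \eqref{eq:T} yields
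\begin{equation}\label{eq:Texp}
T=(1+o_{\Prob}(1))\,n^{2/3}\Big[\sqrt{1+1/n}\;\frac{\lambda_1-\bar\lambda}{\hat s}-2+O_{\Prob}(\hat s)\Big].
\end{equation}

Suppose first that $\alpha<\infty$. Then $\hat s$ and $\sqrt{m_R/n}\,(\bar\lambda-1)$ are both $o_{\Prob}(n^{-2/3})$. We estimate $\|PYP\|_F$ from \eqref{eq:centred}. We have $\|PWP\|_F^2=n+O_{\Prob}(1)$ and $\E\|B\|_F^2\le n^2w$, and the cross term $\tr(PWPB)$ is centred with variance $O(nw)$. Therefore
\[
\frac{\|PYP\|_F}{\kappa\sqrt n}=1+O_{\Prob}\Big(\frac1n+\frac{\log\log R}{\log R}+\frac1{\sqrt{n\log R}}\Big)=1+o_{\Prob}(n^{-2/3}).
\]
It follows that $\hat s=\sqrt{n/m_R}\,(1+o_{\Prob}(n^{-2/3}))$, and the claim follows from \eqref{eq:Texp} and Theorem~\ref{thm:small}.

Now suppose that $\alpha=\infty$. Then $\sqrt{n\log R}\ll\min(n,\sqrt R)$, so we can choose $n_0\le n$ with $\sqrt{n\log R}\ll n_0\ll\sqrt R$. By \eqref{eq:GY} and the definition of $\Lambda$, $\lambda_1$ is at least the corresponding eigenvalue for the first $n_0$ individuals. By Theorem~\ref{thm:large}, the latter exceeds $1$ by an amount of exact order $n_0/\sqrt R$, and $n_0/\sqrt R\gg\sqrt{n/m_R}$. So \eqref{eq:meansd} gives $(\lambda_1-\bar\lambda)/\hat s\to\infty$ in probability, and $T\to\infty$ by \eqref{eq:Texp}.
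\end{proof}

\section{Discussion}\label{sec:discussion}
We have found the limit law of the largest eigenvalue of the centred genotype covariance matrix in a randomly mating population, for samples with $1\ll n\ll\sqrt R$. An effective number of markers does account for linkage in very small samples. Once $n$ exceeds $\log R$, the edge of the spectrum is set by the most closely related pair in the sample, and its scale $n/\sqrt R$ is not that of the bulk. Relatives are known to disturb principal components in practice \citep{YO23}. Our results show that they need not be introduced by the sampling scheme, since a random sample from the standard model already contains enough of them. Theorem~\ref{thm:large} also suggests a check on an apparently significant component: if it is due to this effect, then its eigenvector is concentrated on two individuals.

The errors in Section~\ref{sec:small} decay only logarithmically in $R$, so \eqref{eq:size} is best read as locating a threshold. We have treated a single haploid chromosome in a population of constant size, and we have not covered the rescaling of columns mentioned in Remark~\ref{rem:scaling}. That rescaling makes the contribution of a mutation depend on the whole sample, and it would require a different martingale. Two other problems remain open. One is the limit law when $n$ is of order $\sqrt R$ or more, where whole chromosomes are shared and Theorem~\ref{thm:test} shows only that the test fails. The other is whether Tracy--Widom fluctuations are restored, for $n$ as large as a power of $R$, once closely related pairs are removed.

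\end{document}
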